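\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{setspace}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Arrow's Theorem without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask what remains of Arrow's Impossibility Theorem when the Independence of Irrelevant Alternatives (IIA) is dropped, nothing is put in its place, and only one election is considered. Fix the number of voters. We prove that almost every election with enough candidates can be divided at random into at most $k$ blocks of candidates so that \emph{every} Paretian social ordering has a dictator in each block, up to an expected fraction $O(1/\log k)$ of the pairs. For acyclic defeat relations, the dictator becomes a vetoer. We then drop Pareto as well. In almost every election with $N$ candidates, every ranking treats a suitably drawn pair as a mixture of dictators, inverse dictators, and coin flips would, up to an error $O(1/\log^2 N)$. Both rates are optimal. As an application, we characterize the power that coalitions can have under neutral, acyclic, randomized rules satisfying IIA. In particular, Random Dictatorship is the most resolute such rule that is anonymous and Paretian.
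\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

\citet{HP2021} argue that the Independence of Irrelevant Alternatives (IIA) of \citet{Arrow1963} rests on a fallacy. Whether one candidate defeats another may properly depend on the majority cycles in which the two are involved. They weaken IIA accordingly, ask only that defeat be acyclic, and arrive at a rule, Split Cycle, with neither a dictator nor a vetoer. An older response to Arrow goes further and considers only the preferences that voters actually have. \citet{KempNg1976} and \citet{Parks1976} showed that a dictator reappears in this single-profile setting, but they needed a neutrality condition linking different pairs of candidates, which \citet{Samuelson1977} rejected (see \citealt{FeldmanSerrano2008}).

Both responses trace the dictator to a condition that ties one social comparison to another, either across elections or within one. If every such condition is removed, all that is left of Arrow's axioms is that the outcome be an ordering and satisfy the following principle.
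\begin{itemize}
\item[] Pareto: if every voter prefers $x$ to $y$, then $x$ defeats $y$.
\end{itemize}
Pareto says nothing about any pair on which voters disagree, and among $n$ voters with unrelated preferences, only a $2^{1-n}$ fraction of the pairs are unanimous. So it seems to leave ample room for compromise on all the others. Two examples suggest that the matter is less simple.

\begin{example}\label{BordaEx}
Two voters rank a very large number of candidates independently at random, and society uses Borda count. Consider the block of candidates who are in the top tenth of the first ballot and in a given ten-thousandth of the second. Inside this block, the voters disagree on about half of the pairs. Yet Borda count follows the first voter on nearly all of them, since differences of position on the second ballot are too small to matter.
\end{example}

\begin{example}\label{RepairEx}
The defect in Example \ref{BordaEx} can be repaired. Cut each ballot into intervals, and call two candidates blockmates if no cut separates them. Order the blocks in any way compatible with the ballots' orderings of the intervals. Inside each block, add the two voters' positions after rescaling them to have the same range. The resulting ranking is Paretian, and it is a real compromise in every block.
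\end{example}

The repair in Example \ref{RepairEx} is tailored to one way of cutting the ballots. Our first main result is that no Paretian ordering can compromise at most scales at once. We describe a random way of cutting the ballots, which does not consult the social ordering and produces at most $k$ blocks. For every Paretian ordering, the expected fraction of pairs on which it departs from the best-fitting voter of the block is $O(1/\log k)$ (Theorem \ref{LocalDictator} and Corollary \ref{AlmostAll}). The number $k$ need not grow with the election, so each block can hold a constant share of all the candidates. The result applies to almost every election with enough candidates. Thus Arrow's dictator survives the removal of IIA, although different voters may rule in different blocks.

Our second main result assumes no axioms at all. In almost every election with $N$ candidates, there is a way of drawing a pair of candidates such that every ranking decides the pair as some mixture of dictators, inverse dictators, and coin flips would, up to an error $O(1/\log^2N)$ (Theorem \ref{NoAxioms}). We show that neither rate can be improved (Propositions \ref{SharpBlocks} and \ref{SharpPairs}). The second result also yields a characterization for rules that may use chance. If adding candidates never makes a defeat less likely, then the power of coalitions under a neutral acyclic rule is bounded by their power under one of these mixtures, and this bound is the only restriction (Theorem \ref{Characterization}).

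The closest earlier result that we know comes from Ramsey theory. \citet{FishburnGraham1993} proved that every linear order on a large enough grid is lexicographic on some subgrid (see \citealt{Bucic2023} for bounds). This gives one very small sub-election with a dictator, chosen after seeing the order. Our blocks are large, cover the election, and are drawn without seeing the order. The quantitative versions of Arrow's theorem due to \citet{Kalai2002} and \citet{Mossel2012} keep IIA and relax transitivity, whereas we do the reverse. For lotteries over rankings that satisfy IIA and Pareto, \citet{BarberaSonnenschein1978} showed that coalitional power is subadditive, and \citet{McLennan1980} showed that it is additive when there are at least six candidates (cf.~\citealt{Bandyopadhyay1982,PattanaikPeleg1986}). Theorem \ref{Characterization} allows any acyclic relations, omits Pareto, and uses half of IIA, at the price of requiring neutrality and arbitrarily many candidates.

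Some of our ideas have precedents as well. That dictatorship results when voters' scales cannot be compared is familiar from \citet{Sen1970}. Distributions spread over many scales were used to study acyclic subgraphs by \citet{CMM2007} and \citet{GHMRC2011}. Lemma \ref{Halving} below is a standard bound of the kind studied by \citet{Kwapien1970}.

Section \ref{Prelim} fixes the framework. Sections \ref{LocalSection} and \ref{NoAxiomsSection} prove the two main results, and Section \ref{CharSection} gives the characterization. In Section \ref{EscapeSection}, we return to Split Cycle and ask in what sense Arrow's theorem can be escaped.

\section{Profiles, orderings, and rich elections}\label{Prelim}

We fix a set $V=\{1,\dots,n\}$ of voters, with $n\geq 2$, and an infinite set of potential candidates. Logarithms are to base $2$. We write $c_n$ for a positive constant that depends only on $n$ and may change from one statement to the next.

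\begin{definition}
A \emph{ranking} of a set is a strict linear order on it. A \emph{profile} $\bP$ assigns to each voter $i$ a ranking $\bP_i$, called $i$'s \emph{ballot}, of a nonempty finite set $X(\bP)$ of candidates. For $Y\subseteq X(\bP)$, $\bP_{\mid Y}$ is the restriction of $\bP$ to $Y$. The \emph{coalition for $x$ over $y$} is
\[C_\bP(x,y)=\{i\in V\mid x\bP_iy\}.\]
\end{definition}

\begin{definition}
A \emph{defeat relation} for $\bP$ is an asymmetric binary relation $D$ on $X(\bP)$. It is:
\begin{enumerate}
\item \emph{Paretian} if $C_\bP(x,y)=V$ implies $xDy$;
\item \emph{acyclic} if it has no directed cycle;
\item a \emph{social ordering} if it is a strict weak order, i.e., if the relation $\succeq$ is transitive, where $x\succeq y$ means that not $yDx$.
\end{enumerate}
\end{definition}

Every ranking is a social ordering, every social ordering is transitive, and every acyclic relation is contained in a ranking. If $D$ is a social ordering, then $xDx'$, $x'\succeq y'$, and $y'Dy$ together imply $xDy$.

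A single-profile theorem needs some diversity of preferences, since Pareto is vacuous when two voters have opposite ballots. We use the following notion, writing $[M]$ for $\{0,\dots,M-1\}$.

\begin{definition}\label{RichDef}
An \emph{$M$-tiering} of $\bP$ is a family of maps $\tau_i:X(\bP)\to[M]$, for $i\in V$, such that $\tau_i(x)>\tau_i(y)$ implies $x\bP_iy$. We call $\tau_i(x)$ the \emph{tier} of $x$ on ballot $i$. For $z\in[M]^n$, the \emph{cell} $z$ is the set of candidates with $\tau_i(x)=z_i$ for all $i$. The profile is \emph{$M$-rich} if it has an $M$-tiering in which no cell is more than twice as large as any other.
\end{definition}

Whenever a profile is assumed rich, we fix such a tiering. All of its cells are then nonempty.

\begin{example}
The profile with ballots $abcd$ and $acbd$ is $2$-rich. Cutting each ballot in the middle puts one candidate in each of the four cells.
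\end{example}

Almost all profiles with many candidates are rich.

\begin{lemma}\label{RichLem}
Among the profiles on a given set of $N$ candidates, the fraction that are not $M$-rich is at most $9M^{2n}/N$.
\end{lemma}

\begin{proof}
Generate a uniformly random profile by giving each candidate $x$ independent utilities $u_i(x)$, uniform in $[0,1)$, and let $\tau_i(x)=\lfloor Mu_i(x)\rfloor$. The size of a cell is binomial with mean $\mu=N/M^n$. By Chebyshev's inequality, it lies outside $[2\mu/3,4\mu/3]$ with probability at most $9/\mu$. Now sum over the $M^n$ cells.
\end{proof}

\section{Local dictators}\label{LocalSection}

\subsection{Blocks}

We first say how to measure the distance from dictatorship within a set of candidates.

\begin{definition}
Let $D$ be a defeat relation for a profile $\bP$ with $N$ candidates, and let $B$ be a set of at least two candidates. Let $d_i(B,D)$ be the number of pairs $x,y\in B$ with $x\bP_iy$ but not $xDy$, divided by $\binom{|B|}{2}$. For a partition $\Pi$ of $X(\bP)$ into such sets, called \emph{blocks}, let
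\[\err(\Pi,D)=\sum_{B\in\Pi}\frac{|B|}{N}\,\min_{i\in V}d_i(B,D).\]
Define $\err^-(\Pi,D)$ in the same way, counting instead the pairs with $x\bP_iy$ and $yDx$.
\end{definition}

Thus $\err(\Pi,D)=0$ says that each block has a dictator, and $\err^-(\Pi,D)=0$ says that each block has a vetoer. This would be of no interest if the voters agreed within blocks. We therefore call a block $B$ \emph{diverse} if $\bP_{\mid B}$ is $8$-rich. In a diverse block, every coalition is the coalition for a fraction of the pairs that is bounded below in terms of $n$.

\begin{definition}\label{PartitionDef}
Let $L\geq3$, $K=2^L$, and $M=8^L$, and let $\bP$ be $M$-rich. For each voter $i$, independently choose $r_i$ uniformly from $[L]$ and $b_i$ uniformly from $[M]$, and let $g_i=2^{r_i}$. Regarding the tiers of ballot $i$ as arranged in a circle, divide them into runs of $Kg_i$ consecutive tiers, one of which starts at $b_i$. In the \emph{multiscale partition} $\Pi_L$, two candidates share a block when they are in the same run on every ballot.
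\end{definition}

There are at most $(M/K)^n=4^{nL}$ blocks, and all of them consist of the same number of cells. Every block is diverse: on each ballot, list the tiers of its run in increasing order and merge them into eight equal groups.

\subsection{The theorem}

\begin{theorem}\label{LocalDictator}
Let $L\geq 3$, and let $\bP$ be $8^L$-rich. For every Paretian social ordering $D$ for $\bP$,
\[\E\,\err(\Pi_L,D)\leq \frac{c_n}{L}.\]
\end{theorem}

The idea of the proof is as follows. Since the scales are random, doubling the gap between two candidates on one ballot hardly changes the probability that the first beats the second. By Pareto, an easy comparison is won whenever a harder one is. Nested events with almost the same probability almost coincide. So a voter who wins one comparison against everyone else wins almost all of them, and a Condorcet cycle provides such a voter.

\begin{proof}
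Let $B$ be the block whose runs start at $b=(b_1,\dots,b_n)$, and let $e=\min_id_i(B,D)$. If there are $m$ blocks, each contains at most $2N/m$ candidates. Given the $r_i$, the starting point of each block is a fixed translate of $b$ modulo $M$, so it is uniformly distributed. Hence $\E\,\err(\Pi_L,D)\leq2\,\E\,e$, and it suffices to bound $\E\,e$.

Fix a representative candidate in each cell. For $t\in\mathbb{Z}^n$, let $\pt{t}$ be the representative of the cell with coordinates $b_i+g_it_i$ modulo $M$. Since $b$ is uniform, the probability that $\pt{t}\succeq\pt{t'}$ depends only on $t-t'$. Call it $F(t-t')$. Doubling coordinate $i$ of $t-t'$ has the same effect as replacing $r_i$ by $r_i+1$, and the laws of $r_i$ and $r_i+1$ are at total variation distance $1/L$. Therefore
\begin{equation}\label{Doubling}
|F(v)-F(v')|\leq 1/L\quad\mbox{whenever $v'$ is obtained from $v$ by doubling one coordinate.}
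\end{equation}

Let $Q$ be the least power of $2$ with $Q\geq n$. All vectors $t$ used below have coordinates in $[-2K,2QK]$. Let $G$ be the event that no reduction modulo $M$ occurs in this range, i.e., $b_i-2Kg_i\geq0$ and $b_i+2QKg_i<M$ for all $i$. Since $Kg_i/M\leq 2^{-L-1}$, the probability that $G$ fails is at most
\[\omega=n(Q+1)2^{-L}.\]
Divide the run of $B$ on ballot $i$ into $K$ \emph{slabs} of $g_i$ tiers each, and let $s_i(x)\in[K]$ be the slab of $x\in B$. Write $t>t'$ if $t_i>t'_i$ for all $i$. On the event $G$, Pareto gives
\begin{equation}\label{Dominance}
t>t'\;\Rightarrow\;\pt{t}D\pt{t'},\qquad s(x)>t\;\Rightarrow\;xD\pt{t},\qquad t>s(x)\;\Rightarrow\;\pt{t}Dx.
\end{equation}

First, we find a voter who wins a comparison against all the others. For $l=0,\dots,n$, let $z^l\in\mathbb{Z}^n$ have coordinates
\[z^l_j=\begin{cases}(j-2-l)K&\mbox{if }l<j,\\ (Q-1+j-l)K&\mbox{if }l\geq j.\end{cases}\]
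All of these lie in $[-K,(Q-1)K]$. In the step from $z^{j-1}$ to $z^j$, coordinate $j$ rises from $-K$ to $(Q-1)K$, and every other coordinate falls by $K$. As $Q\geq n$, we have $z^n>z^0$. Let $R_j$ be the event that $\pt{z^j}\succeq\pt{z^{j-1}}$. On $G$, some $R_j$ occurs. Otherwise $\pt{z^{j-1}}D\pt{z^j}$ for all $j$, and hence $\pt{z^0}D\pt{z^n}$, contradicting (\ref{Dominance}). Let $I$ be the least $j$ for which $R_j$ occurs.

Second, we compare $R_j$ with harder comparisons. Take $s,s'\in[K]$ with $d=s-s'\geq3$. Let $h$ be the largest power of $2$ with $h\leq d-2$, so that $h\geq d/3$. Define $u,u'\in\mathbb{Z}^n$ by
\[u_j=s-1,\qquad u'_j=s-1-h,\qquad\mbox{and}\qquad u_l=-2K,\qquad u'_l=(2Q-2)K\qquad\mbox{for }l\neq j.\]
Let $H_{j,s,s'}$ be the event that $\pt{u}\succeq\pt{u'}$. When $G$ and $H_{j,s,s'}$ both occur, (\ref{Dominance}) has two consequences:
\begin{itemize}
\item[(a)] $R_j$ occurs, because $z^j>u$ and $u'>z^{j-1}$;
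\item[(b)] $xDy$ for all $x,y\in B$ with $s_j(x)=s$ and $s_j(y)=s'$, because $s(x)>u$ and $u'>s(y)$.
\end{itemize}
The vector $z^j-z^{j-1}$ has $QK$ in coordinate $j$ and $-K$ elsewhere. The vector $u-u'$ has $h$ in coordinate $j$ and $-2QK$ elsewhere. One is obtained from the other by
\[(n-1)\log(2Q)+\log(QK/h)\leq n\log(3Q)+\log(K/d)\]
doublings and halvings of coordinates. By (a) and (\ref{Doubling}),
\begin{equation}\label{Nested}
\Pr(R_j\setminus H_{j,s,s'})\leq\Pr(R_j)-\Pr(H_{j,s,s'})+\omega\leq\frac{n\log(3Q)+\log(K/d)}{L}+\omega.
\end{equation}

Finally, we count. Suppose $G$ occurs, and let $x,y\in B$ be such that $x\bP_Iy$ but not $xDy$. Put $s=s_I(x)$ and $s'=s_I(y)$. By (b), either $s-s'\in\{0,1,2\}$, or $s-s'\geq3$ and $R_I\setminus H_{I,s,s'}$ occurs. Each slab contains at most $2|B|/K$ candidates of $B$, and $\binom{|B|}{2}\geq|B|^2/4$. So on $G$,
\[e\leq d_I(B,D)\leq\frac{16}{K^2}\Big(3K+\sum_{j\in V}\;\sum_{s-s'\geq3}\mathbf{1}[R_j\setminus H_{j,s,s'}]\Big).\]
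Off $G$ we use $e\leq1$. Each value of $d$ arises from at most $K$ pairs $(s,s')$, and $\frac1K\sum_{d=1}^K\log(K/d)<2$ because $K!>(K/4)^K$. Taking expectations and using (\ref{Nested}),
\[\E\,e\leq\omega+\frac{48}{K}+16n\left(\frac{n\log(3Q)+2}{L}+\omega\right)\leq\frac{c_n}{L}.\qedhere\]
\end{proof}

Combining the theorem with Lemma \ref{RichLem} gives the result announced in Section \ref{Intro}.

\begin{corollary}\label{AlmostAll}
Fix $k\geq2$. As $N\to\infty$, all but a vanishing fraction of the profiles with $N$ candidates have a random partition $\Pi$ into at most $k$ diverse blocks such that:
\begin{enumerate}
\item $\E\,\err(\Pi,D)\leq c_n/\log k$ for every Paretian social ordering $D$;
\item $\E\,\err^-(\Pi,D)\leq c_n/\log k$ for every Paretian acyclic relation $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L=\lfloor(\log k)/(2n)\rfloor$. If $L\geq3$, use $\Pi_L$. If $L<3$, use a single block, for which the bounds hold once $c_n\geq 6n$. This gives part 1. For part 2, extend $D$ to a ranking $D'$. Then $D'$ is Paretian, and $\err^-(\Pi,D)\leq\err(\Pi,D')$.
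\end{proof}

\begin{remark}
Suppose that whether $xDy$ depends only on $C_\bP(x,y)$, as the earlier single-profile theorems assume. For large $L$, Theorem \ref{LocalDictator} gives a diverse block in which some voter $i$ is overruled on fewer pairs than are supported by any one coalition. Then every coalition containing $i$ prevails, and $i$ is a dictator. Thus the classical conclusion follows from the theorem.
\end{remark}

\subsection{The number of blocks}

Example \ref{RepairEx} indicates why the partition is drawn at random. One may still ask whether a better random partition could make do with fewer blocks. Up to the constant, it cannot, in any election. The proof is in Appendix \ref{Proofs}.

\begin{proposition}\label{SharpBlocks}
Let $k\geq2$, and let $\Pi$ be any random partition of the candidates of any profile into at most $k$ diverse blocks. Then there is a Paretian ranking $D$ with $\E\,\err(\Pi,D)\geq c_n/\log k$.
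\end{proposition}

\section{Rankings without axioms}\label{NoAxiomsSection}

\subsection{Signed dictatorships}

\citet{Wilson1972} showed that removing Pareto from Arrow's axioms admits inverse dictators and rules that ignore the voters. The same possibilities appear here. For $C\subseteq V$, let $\sigma_i(C)=1$ if $i\in C$ and $\sigma_i(C)=-1$ otherwise.

\begin{definition}\label{SignedDef}
Let $\beta\in\mathbb{R}^n$ satisfy $\|\beta\|_1\leq1$. The \emph{signed random dictatorship} with weights $\beta$ selects each voter $i$ with probability $|\beta_i|$ and outputs $i$'s ballot, reversed if $\beta_i<0$. With the remaining probability, it outputs a uniformly random ranking. It ranks $x$ above $y$ with probability $q_\beta(C_\bP(x,y))$, where
\[q_\beta(C)=\frac12+\frac12\sum_{i\in V}\beta_i\sigma_i(C).\]
\end{definition}

If $\beta$ is a probability vector, then $q_\beta(C)=\sum_{i\in C}\beta_i$. \emph{Random Dictatorship} is the case $\beta_i=1/n$.

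\begin{definition}\label{PairDef}
Let $\bP$ be $M$-rich. A \emph{harmonic pair} $(x,y)$ is drawn as follows. For each voter $i$, independently choose an ordered pair $(a_i,a'_i)$ of distinct tiers with probability proportional to $1/|a_i-a'_i|$. Then choose $x$ uniformly from cell $a$ and $y$ uniformly from cell $a'$. For a defeat relation $D$, let
\[p_D(C)=\Pr\big(xDy\mid C_\bP(x,y)=C\big).\]
\end{definition}

The coalition for a harmonic pair is uniformly distributed over the subsets of $V$. So $p_D(C)$ is the rate at which $C$ gets its way in this one election.

\subsection{The theorem}

\begin{theorem}\label{NoAxioms}
Let $M\geq4$, and let $\bP$ be $M$-rich. For every ranking $D$ of $X(\bP)$, there is a $\beta$ with $\|\beta\|_1\leq1$ such that
\[|p_D(C)-q_\beta(C)|\leq\frac{c_n}{\log^2M}\quad\mbox{for all }C\subseteq V.\]
If $D$ is Paretian, $\beta$ can be taken to be a probability vector.
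\end{theorem}

By Lemma \ref{RichLem}, we may take $M=\lfloor N^{1/(3n)}\rfloor$ for almost all profiles with $N$ candidates. The error is then $O(1/\log^2N)$.

The proof uses two facts about the operator norm $\|\cdot\|$. The first is Hilbert's inequality: the $M\times M$ matrix with zero diagonal and off-diagonal entries $1/(a-a')$ has norm at most $\pi$ (see \citealt{MontgomeryVaughan1974}). The second is the only place where transitivity enters.

\begin{lemma}\label{Halving}
Let $D$ be a ranking of a set $Y$ with $m$ elements. Let $S(x,y)$ be $1$ if $xDy$, $-1$ if $yDx$, and $0$ if $x=y$. For every real matrix $W$ indexed by $Y$,
\[\Big|\sum_{x,y\in Y}S(x,y)W(x,y)\Big|\leq m\lceil\log m\rceil\,\|W\|.\]
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. Otherwise, split $Y$ into its top $\lceil m/2\rceil$ elements $Y^+$ and the remainder $Y^-$. The pairs with one member in each part contribute $\mathbf{1}_{Y^+}^\top W\mathbf{1}_{Y^-}-\mathbf{1}_{Y^-}^\top W\mathbf{1}_{Y^+}$. This has absolute value at most $2\sqrt{|Y^+||Y^-|}\,\|W\|\leq m\|W\|$. By induction, the pairs within the two parts contribute at most $m(\lceil\log m\rceil-1)\|W\|$.
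\end{proof}

\begin{proof}[Proof of Theorem \ref{NoAxioms}]
Let $(x,y)$ be a harmonic pair, let $C$ be its coalition, and let $S$ be as in Lemma \ref{Halving}. For $T\subseteq V$, put $\sigma_T=\prod_{i\in T}\sigma_i$ and $\gamma_T=\E[S(x,y)\sigma_T(C)]$. Since $C$ is uniform, the functions $\sigma_T$ form an orthonormal basis, and
\begin{equation}\label{Fourier}
2p_D(C)-1=\sum_{T\subseteq V}\gamma_T\,\sigma_T(C).
\end{equation}
Exchanging $x$ and $y$ preserves their joint law and reverses the sign of $S$ and of each $\sigma_i$. Hence $\gamma_T=0$ whenever $|T|$ is even.

Let $\lambda=\frac12+\dots+\frac1M$. Then $\lambda\geq1$ and $\lambda\geq\ln M-\frac12$, which give $\log M\leq3\lambda$ and $\lceil\log M^n\rceil\leq3n\lambda$. Define $M\times M$ matrices with zero diagonal by
\[A(a,a')=\frac{1}{2\lambda|a-a'|},\qquad H(a,a')=\frac{1}{2\lambda(a-a')}.\]
We have $\sum_{a\neq a'}1/|a-a'|=2\lambda M$, so a given pair of tiers is chosen with probability $A(a,a')/M$. The matrix $A$ is symmetric and nonnegative, with row sums at most $(\lambda+1)/\lambda\leq2$. Thus $\|A\|\leq2$. By Hilbert's inequality, $\|H\|\leq2/\lambda$.

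We may draw $(x,y)$ by first choosing an independent uniform representative of every cell and then choosing the two cells. Condition on the representatives, and identify each with its cell. The conditional expectation of $S(x,y)\sigma_T(C)$ is
\[M^{-n}\sum_{a,a'\in[M]^n}S(a,a')\,W_T(a,a'),\]
where $W_T$ is the tensor product with factor $H$ for each $i\in T$ and factor $A$ for each $i\notin T$. Since $\|W_T\|\leq2^n\lambda^{-|T|}$, Lemma \ref{Halving} with $m=M^n$ gives
\[|\gamma_T|\leq3n2^n\lambda^{1-|T|}.\]
Let $\gamma=(\gamma_{\{1\}},\dots,\gamma_{\{n\}})$ and $\varepsilon=3n4^n/\lambda^2$. Summing over the sets with $|T|\geq3$ in (\ref{Fourier}),
\begin{equation}\label{Linear}
\Big|2p_D(C)-1-\sum_{i\in V}\gamma_i\sigma_i(C)\Big|\leq\varepsilon\quad\mbox{for all }C.
\end{equation}
Taking $C=\{i\mid\gamma_i>0\}$ shows that $\|\gamma\|_1\leq1+\varepsilon$. So $\beta=\gamma/\max(1,\|\gamma\|_1)$ satisfies $\|\beta-\gamma\|_1\leq\varepsilon$, and $|p_D-q_\beta|\leq\varepsilon$.

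Now suppose that $D$ is Paretian. We may assume $\varepsilon<1$. Since $p_D(V)=1$, (\ref{Linear}) gives $\sum_i\gamma_i\geq1-\varepsilon$. Hence the negative coordinates of $\gamma$ have total absolute value at most $\varepsilon$, and the positive coordinates have a sum within $\varepsilon$ of $1$. Let $\beta$ be the positive part of $\gamma$, normalized to sum to $1$. Then $\|\beta-\gamma\|_1\leq2\varepsilon$, so $|p_D-q_\beta|\leq2\varepsilon$. In both cases, the theorem follows from $\varepsilon\leq27n4^n/\log^2M$.
\end{proof}

One consequence concerns how many large majorities can be honored at once.

\begin{corollary}\label{Majorities}
Let $n/2<m\leq n$ and $M\geq 4$, and let $\bP$ be $M$-rich. Draw a harmonic pair conditional on exactly $m$ voters preferring $x$ to $y$. For every acyclic relation $D$,
\[\Pr(xDy)\leq\frac mn+\frac{c_n}{\log^2M}.\]
\end{corollary}

\begin{proof}
Extend $D$ to a ranking and apply Theorem \ref{NoAxioms}. The average of $q_\beta$ over coalitions of size $m$ is $\frac12+(\frac mn-\frac12)\sum_i\beta_i$, which is at most $m/n$.
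\end{proof}

Each voter's own ballot achieves exactly $m/n$. So by this measure, no way of breaking majority cycles does appreciably better than copying an arbitrary ballot.

\subsection{The number of candidates}

The squared logarithm is the true rate. The proof is again in Appendix \ref{Proofs}.

\begin{proposition}\label{SharpPairs}
Let $n\geq3$. Take any profile with $N$ candidates and any distribution on ordered pairs of distinct candidates under which every coalition has positive probability. Define $p_D$ using this distribution. Then there is a ranking $D$ such that for every $\beta$,
\[\max_{C\subseteq V}|p_D(C)-q_\beta(C)|\geq\frac{1}{4(2\lceil\log N\rceil+1)^2}.\]
\end{proposition}

\section{Characterization}\label{CharSection}

We now pass from one election to rules defined on all elections. Following \citet{HP2021}, a \emph{variable-election collective choice rule} (VCCR) assigns a defeat relation to each profile, whatever its set of candidates. We keep the set of voters fixed and allow the rule to use chance.

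\begin{definition}
A \emph{randomized VCCR} $f$ assigns to each profile a lottery over its defeat relations. It is \emph{acyclic} if only acyclic relations receive positive probability. We write $f(\bP;x,y)$ for the probability that $x$ defeats $y$ in $\bP$.
\end{definition}

We consider the following axioms.
\begin{itemize}
\item Binary Neutrality: there is a function $p_f$, the \emph{power function} of $f$, such that $f(\bP;x,y)=p_f(C_\bP(x,y))$ whenever $X(\bP)=\{x,y\}$.
\item Upward IIA: $f(\bP;x,y)\geq f(\bP_{\mid\{x,y\}};x,y)$ for all $\bP$ and distinct $x,y\in X(\bP)$.
\item Downward IIA: $f(\bP;x,y)\leq f(\bP_{\mid\{x,y\}};x,y)$ for all $\bP$ and distinct $x,y\in X(\bP)$.
\item Pareto: $f(\bP;x,y)=1$ whenever $C_\bP(x,y)=V$.
\item Anonymity: permuting the ballots among the voters does not change $f(\bP;x,y)$.
\end{itemize}
For deterministic rules, Upward and Downward IIA together amount to the variable-candidate IIA of \citet[\S~6.2]{HP2021}. We use their name, VIIA, for the conjunction.

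\begin{theorem}\label{Characterization}
For any function $p$ from coalitions to $[0,1]$, the following are equivalent:
\begin{enumerate}
\item\label{Char1} $p$ is the power function of an acyclic randomized VCCR satisfying Binary Neutrality and Upward IIA;
\item\label{Char2} $p$ is the power function of an acyclic randomized VCCR satisfying Binary Neutrality and VIIA;
\item\label{Char3} there is a $\beta$ with $\|\beta\|_1\leq1$ such that $p(C)\leq q_\beta(C)$ for all $C\subseteq V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{Char2} implies \ref{Char1}. Assume \ref{Char3}. Draw a ranking from the signed random dictatorship with weights $\beta$. Keep each of its pairs $(x,y)$ with probability $p(C)/q_\beta(C)$, where $C=C_\bP(x,y)$. The result is acyclic, and $x$ defeats $y$ with probability $p(C)$ in every profile. This proves \ref{Char2}.

Assume \ref{Char1}, witnessed by $f$. For $M\geq4$, take an $M$-rich profile $\bP$, which exists by Lemma \ref{RichLem}. Draw $D$ from $f(\bP)$, independently of the harmonic pair, and extend it to a ranking $D'$. By Upward IIA, $p(C)\leq\E\,p_D(C)\leq\E\,p_{D'}(C)$. Theorem \ref{NoAxioms} gives a weight vector for each $D'$. Let $\beta^M$ be its expectation. Then $\|\beta^M\|_1\leq1$, and since $q_\beta$ is affine in $\beta$,
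\[p(C)\leq q_{\beta^M}(C)+c_n/\log^2M\quad\mbox{for all }C.\]
Any limit point of the $\beta^M$ as $M\to\infty$ satisfies \ref{Char3}.
\end{proof}

Say that $g$ is \emph{at least as resolute as} $f$ if $g(\bP;x,y)\geq f(\bP;x,y)$ for all $\bP$, $x$, and $y$. \citet{HP2021} characterize Split Cycle as the most resolute rule satisfying their axioms, which weaken IIA. If one keeps IIA and allows chance, a different rule takes its place.

\begin{corollary}\label{RD}
Random Dictatorship is the most resolute acyclic randomized VCCR satisfying Anonymity, Binary Neutrality, Pareto, and VIIA.
\end{corollary}

\begin{proof}
Random Dictatorship satisfies the axioms. If $f$ satisfies them, then $p_f\leq q_\beta$ for some $\beta$ with $\|\beta\|_1\leq 1$. By Pareto, $q_\beta(V)=1$, so $\sum_i\beta_i=1$. By Anonymity, we may average the inequality over permutations of the voters, which gives $p_f(C)\leq|C|/n$. By VIIA, $f(\bP;x,y)=p_f(C_\bP(x,y))$ in every profile.
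\end{proof}

\begin{remark}
Two further cases of Theorem \ref{Characterization} are worth noting.
\begin{enumerate}
\item If the rule always outputs a ranking, then $p(C)+p(V\setminus C)=1$. The same identity holds for $q_\beta$, so $p=q_\beta$. This is a version of the additivity theorem of \citet{McLennan1980} without Pareto.
\item If the rule is deterministic and $p(C)=1$, then $q_\beta(C)=1$. So $\beta\neq0$, and $C$ contains every voter with $\beta_i>0$ and no voter with $\beta_i<0$. Hence some voter belongs to all coalitions with power $1$ or to none of them. This recovers a conclusion of the classical kind (cf.~\citealt{BlauDeb1977,FerejohnFishburn1979}).
\end{enumerate}
\end{remark}

\section{Escaping impossibility}\label{EscapeSection}

Split Cycle is anonymous, Paretian, and acyclic, and it has no vetoer. How does this fit with Corollary \ref{AlmostAll}, according to which almost every block has an approximate vetoer? Recall that the \emph{margin} of $x$ over $y$ is $|C_\bP(x,y)|-|C_\bP(y,x)|$. According to Split Cycle, $x$ defeats $y$ when this margin is positive and the edge from $x$ to $y$ is not a weakest edge in any majority cycle \citep[\S~3]{HP2021}.

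\begin{proposition}\label{SplitCycle}
Let $n\geq3$, and let $\bP$ be $M$-rich. Suppose all tiers of $x$ and $y$ lie between $n$ and $M-n-1$. Then $x$ defeats $y$ according to Split Cycle if and only if every voter prefers $x$ to $y$.
\end{proposition}

\begin{proof}
No cycle consists of unanimous edges, so a unanimous edge is never weakest in a cycle. Now suppose the margin of $x$ over $y$ is positive but not unanimous, hence at most $n-2$. Let $y_0=y$. For $j=1,\dots,n$, choose $y_j$ with tier $M-1$ on ballot $j$ and one tier below $y_{j-1}$ on every other ballot. All voters other than $j$ prefer $y_{j-1}$ to $y_j$. Every tier of $y_n$ is at least $M-n$, so all voters prefer $y_n$ to $x$. Thus there is a path from $y$ to $x$ with all margins at least $n-2$. Together with the edge from $x$ to $y$, it forms a majority cycle in which that edge is weakest.
\end{proof}

So in a large rich election, Split Cycle gives a veto on nearly all pairs to every voter alike. A rule that instead produces a Paretian ordering, such as Borda count, must hand most blocks to individual voters. By Theorem \ref{LocalDictator}, no weakening of IIA can avoid this.

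Our results also separate the two halves of VIIA. The Coherent IIA of \citet{HP2021} implies Downward IIA and abandons Upward IIA. Theorem \ref{Characterization} shows that this is the half that has to go, even for randomized rules. An acyclic rule satisfying Binary Neutrality and Upward IIA cannot let every two-thirds majority prevail in a two-candidate election with probability above two thirds.

\section{Conclusion}

Independence is needed to make Arrow's dictator the same voter everywhere. In elections with many candidates, it is not needed to produce dictators. Transitivity and Pareto already force the social ordering to follow a single voter within most blocks of a random partition, and transitivity alone forces the power of coalitions to be nearly affine.

These results have limits that should be stated plainly. They concern elections with far more candidates than voters, so they bear on choices among very many policies or allocations rather than on ordinary political elections. Indeed, Propositions \ref{SharpBlocks} and \ref{SharpPairs} show that the errors cannot decay faster than logarithmically. The results also depend on comparing candidates at many scales, and they say nothing about a pair drawn uniformly from the whole election. Finally, we have not determined how the constants should depend on the number of voters.

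\appendix

\section{Proofs for Sections \ref{LocalSection} and \ref{NoAxiomsSection}}\label{Proofs}

Both proofs use Borda count with random weights. Let $\pos_i(x)$ be the number of candidates below $x$ on ballot $i$.

\begin{proof}[Proof of Proposition \ref{SharpBlocks}]
Let $T=\lceil\log(8k)\rceil$, and choose an integer $t$ uniformly from $[-T,T]$. Let $D_t$ rank the candidates by the score $\pos_1+2^t\pos_2$, with ties broken in a fixed way. This ranking is Paretian.

Let $N$ be the number of candidates. The blocks with at least $N/(2k)$ members contain at least half of the candidates. Fix such a block $B$ and a tiering witnessing that it is diverse. For $l\in[8]$, let $u_l$ be the least value of $\pos_1$ in tier $l$ of $B$ on ballot $1$, and let $a=u_5-u_1$. Each tier contains at least $|B|/16$ candidates, so $N/(8k)\leq a\leq N$.

A candidate in tier $5$ is more than $a$ places above any candidate in tier $0$. Call this pair of tiers \emph{wide}. One of $u_3-u_1$ and $u_5-u_3$ is at most $a/2$. Hence for one of the pairs of tiers $(2,1)$ and $(4,3)$, a candidate in the upper tier is less than $a/2$ places above any candidate in the lower tier. Call that pair \emph{narrow}. Define $a'$ and wide and narrow pairs for ballot $2$ in the same way.

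With probability $1/(2T+1)$, we have $t=\lceil\log(a/a')\rceil$, and then $a/a'\leq2^t\leq2a/a'$. In this case, consider two families of pairs in $B$, each consisting of all $(x,y)$ from two fixed cells.
\begin{itemize}
\item In the first, $x$ is above $y$ by the wide pair on ballot $1$, $y$ is above $x$ by the narrow pair on ballot $2$, and $y$ is in a higher tier than $x$ on all other ballots. The score of $x$ exceeds that of $y$ by more than $a-2^ta'/2\geq0$. So $D_t$ disagrees with every voter other than $1$.
\item In the second, $x$ is above $y$ by the narrow pair on ballot $1$, and $y$ is above $x$ by the wide pair on ballot $2$. The score of $y$ exceeds that of $x$ by more than $2^ta'-a/2>0$. So $D_t$ disagrees with voter $1$.
\end{itemize}
Each cell of $B$ has at least $|B|/(2\cdot8^n)$ members, so $\min_id_i(B,D_t)\geq1/(2\cdot64^n)$. Averaging over $\Pi$ and $t$,
\[\E\,\err(\Pi,D_t)\geq\frac{1}{4\cdot64^n(2T+1)}.\]
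Some value of $t$ achieves at least this average.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SharpPairs}]
For a function $p$ on coalitions, let
\[\Lambda(p)=2^{-n}\sum_{C\subseteq V}(2p(C)-1)\,\sigma_1(C)\sigma_2(C)\sigma_3(C).\]
Since $\Lambda(q_\beta)=0$, we have $|\Lambda(p)|\leq2\max_C|p(C)-q_\beta(C)|$ for every $\beta$.

Let $T=\lceil\log N\rceil$ and $t_1=0$. Independently choose integers $t_2,t_3$ uniformly from $[-T,T]$ and signs $\epsilon_1,\epsilon_2,\epsilon_3$ uniformly from $\{-1,1\}$. Let $D$ rank the candidates by $\sum_{i=1}^3\epsilon_i2^{t_i}\pos_i$, with ties broken uniformly at random, and let $S$ be its sign matrix.

Fix distinct $x,y$ with coalition $C$, and put $w_i=2^{t_i}|\pos_i(x)-\pos_i(y)|$. Substituting $\eta_i=\epsilon_i\sigma_i(C)$, we obtain
\[\E\big[\epsilon_1\epsilon_2\epsilon_3\,S(x,y)\,\sigma_1(C)\sigma_2(C)\sigma_3(C)\mid t_2,t_3\big]=\E\big[\eta_1\eta_2\eta_3\,\mathrm{sign}(\eta_1w_1+\eta_2w_2+\eta_3w_3)\big].\]
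If one $w_i$ exceeds the sum of the other two, the sign equals $\eta_i$, and the right side is $0$. If each $w_i$ is less than the sum of the other two, the sign equals $(\eta_1+\eta_2+\eta_3-\eta_1\eta_2\eta_3)/2$, and the right side is $-1/2$. In the boundary case it is $-1/4$.

With probability $(2T+1)^{-2}$, both $w_2$ and $w_3$ lie in $[w_1,2w_1)$, and then the second case applies. Averaging over the pairs with each coalition, and then over coalitions,
\[\E\big[\epsilon_1\epsilon_2\epsilon_3\,\Lambda(p_D)\big]\leq-\frac{1}{2(2T+1)^2}.\]
Hence $|\Lambda(p_D)|\geq1/(2(2T+1)^2)$ for some ranking $D$, which proves the proposition.
\end{proof}

\end{document}
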